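# A pigeonhole proof that time-bounded reachability is decidable for rectangular automata with non-negative rates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brihaye, Doyen, Geeraerts, Ouaknine, Raskin and Worrell proved that time-bounded reachability is decidable for rectangular hybrid automata with non-negative rates. We give a short proof from first principles. In an automaton with $n$ variables, a time-bounded run with many jumps contains $n+2$ consecutive loops. Their durations and effects form linearly dependent vectors in $\mathbb R^{n+1}$, so one loop can be deleted and the others rescaled to compensate. The argument needs no normal form for the automaton. It directly covers strict guards, zero delays, nondeterministic resets and interval rates, including unbounded ones.

## 1. Known results and what is new

Reachability is undecidable for rectangular hybrid automata, even when all rates are 0 or 1 [3]. The main theorem of [1] says that a time bound restores decidability.

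**Theorem 1** ([1]). *Given a rectangular hybrid automaton with non-negative rates, a goal location and a rational $T\ge0$, it is decidable whether the goal is reachable from the initial state by a run of duration at most $T$.*

The difficulty is that a run of bounded duration can make arbitrarily many jumps. I know of two earlier proofs, and both show that boundedly many jumps suffice. The descriptions below refer to their arXiv versions.

* **The original proof [1]** normalises the automaton by three successive constructions and bounds the number of equality tests in a run. It cuts the run into short pieces, cuts these again at first and last resets, and iterates a contraction that merges repeated simple cycles. Strict guards and interval rates are treated in a sketch.
* **The later proof [2]**, by the same authors, is the simplest I know. It builds a region automaton in which the region $\{0\}$ is duplicated, to predict whether a variable is about to leave 0. It splits runs in three nested stages and iterates a contraction that moves the delays of a loop to earlier visits of the same locations. It is developed for singular rates and resets to zero, and then extended to interval rates. The resulting bound is singly exponential, and quadratic in the number of location–region pairs. The same paper proves that the problem is NEXPTIME-complete.

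The contribution here is a simpler proof. One application of the pigeonhole principle and one linear dependence replace the auxiliary automata, the nested decomposition, and the contraction operator with its length analysis. We prove the following statement, from which Theorem 1 follows at once.

Let $n$ be the number of variables and $\mathrm{Loc}$ the set of locations. Let $K\subset\mathbb Z$ be the set of constants in guards, invariants and resets. Let $r$ be a positive integer larger than every finite endpoint of a rate interval.

**Theorem 2.** *In a rectangular automaton with non-negative rates, for every run of duration at most $T$ there is a run with the same first state, last state and duration that has at most*

$$B=(n+2)\cdot|\mathrm{Loc}|\cdot(3|K|+2)^n\cdot(4nrT+2n+1)$$

*jumps.*

The proof also handles two features that the definitions of [1] allow but that the earlier arguments, as written, do not cover.

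* *Unbounded rate intervals.* Both earlier proofs use the largest rate constant as a speed limit.
* *Nondeterministic resets.* The construction that removes them in [1, Appendix A.1] adapts each guard separately. After a reset of $x$ into $[0,1]$, with rate 0, it wrongly permits the test $x=0$ followed by the test $x=1$.

**Credit.** Three ideas come from [1, 2]: bounding the number of jumps, looking at time windows too short for a variable to cross a unit interval, and preserving the duration and total effect of a piece of a run. Regions go back to [4]. The rescaling in Step 2 is the elimination step in the textbook proof of Carathéodory's theorem. Rescaling of delays is also familiar from constant-rate multi-mode systems (see, e.g., [5]). No result from these papers is used in the proof.

## 2. The model

Intervals have endpoints in $\mathbb Z\cup\{\pm\infty\}$, and each finite end may be open or closed. A *box* is a product of intervals, one for each variable in a finite set $X$, where $|X|=n$.

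A *rectangular automaton with non-negative rates* has finitely many locations and edges. Each location $\ell$ has an invariant box $\mathrm{Inv}(\ell)$ and a rate box $\mathrm{Rate}(\ell)\subseteq[0,\infty)^X$. Each edge has a source, a target, a guard box, and a set of variables that it *resets*, each into a specified interval.

A *state* is a pair $(\ell,v)$ with $v\in\mathrm{Inv}(\ell)$. There are two kinds of *step* between states.

* A *flow* leads from $(\ell,v)$ to $(\ell,v+tc)$, for a duration $t>0$ and a rate vector $c\in\mathrm{Rate}(\ell)$. By convexity, the invariant holds throughout.
* A *jump* follows an edge from $(\ell,v)$ to $(\ell',v')$ and takes no time. The valuation $v$ must satisfy the guard. Each reset variable takes any value in its interval, and the others are unchanged.

A *run* is a finite sequence of states joined by steps. Its *duration* is the sum of the durations of its flows. In Theorem 1, runs start in a given location with all variables 0.

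*Conventions.* In [1], a run alternates delays, possibly zero, with jumps. This makes no difference, because consecutive flows can be merged by convexity of the rate box. Also, a nonempty run in [1] ends with a jump after which no invariant is checked, and a location with an empty rate box cannot be left. To match this exactly, give such locations an empty invariant, and copy the edges into the goal to a fresh goal with trivial invariant. If the initial location is the goal, answer yes.

The *regions* are the points of $K$ and the *gaps*, which are the connected components of $\mathbb R\setminus K$. Every gap has length at least 1. Call a rate *fast* if it is at least $r$. Two facts are immediate from the choice of $K$ and $r$.

* **(F1)** Whether values satisfy a guard, an invariant or a reset interval depends only on their regions.
* **(F2)** If a location allows one fast rate for a variable, it allows every fast rate for that variable.

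Fast rates occur only in unbounded rate intervals and can be ignored on a first reading.

## 3. Proof of Theorem 2

Among the runs with the given first state, last state and duration, let $\rho=s_0\dots s_N$ have the fewest jumps. Suppose that it has more than $B$.

We may assume that in each flow, each variable either remains in its region or moves to the adjacent one. To arrange this, cut each flow whenever an increasing variable takes a value in $K$, and then halve the pieces.

A *stay* of a variable $x$ is a maximal block of consecutive states during which $x$ lies in one gap $(\alpha,\beta)$ and is not reset. Since rates are non-negative:

* unless it contains $s_0$, the stay is entered by a reset of $x$ or by a flow starting at $x=\alpha$;
* unless it contains $s_N$, the stay is left by a reset of $x$ or by a flow ending at $x=\beta$.

The *flows of* a stay are those with at least one end in it.

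Let $\tau_i$ be the time at which $s_i$ occurs, and put $\tau_{-1}=-\infty$ and $\tau_{N+1}=+\infty$. The *$x$-span* of $s_i$ is $[\tau_{p-1},\tau_{q+1}]$ if $s_i$ belongs to a stay $s_p\dots s_q$ of $x$. It is $[\tau_i,\tau_i]$ if $x\in K$ at $s_i$. Two stays of $x$ with no state between them are separated by a reset, which takes no time. Hence:

> $(*)$ If $i<j$, then either $s_i$ and $s_j$ belong to the same stay of $x$, or the $x$-span of $s_i$ ends no later than the $x$-span of $s_j$ begins.

### Step 1. Find $n+2$ loops

The *windows* are the intervals $[\frac{k}{2r},\frac{k+1}{2r})$ for $k=0,1,2,\dots$, together with $\{-\infty\}$ and $\{+\infty\}$. The *colour* of $s_i$ consists of its location and, for each variable $x$:

1. the region of $x$;
2. whether the fractional part of $x$ is less than $\frac12$;
3. the window of the left end and the window of the right end of its $x$-span.

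Items 1 and 2 together take at most $3|K|+2$ values per variable. By $(*)$, each of the $2n$ windows in item 3 only moves forward along $\rho$, so it changes at most $2rT+1$ times. The tuple of these windows therefore takes at most $2n(2rT+1)+1$ values. In all, at most $B/(n+2)$ colours occur.

Put $m=n+2$. More than $B$ states of $\rho$ immediately follow a jump, so $m+1$ of them have the same colour. Call them $z_0,\dots,z_m$, in order of occurrence. The part of $\rho$ from $z_{k-1}$ to $z_k$ is the $k$-th *loop*. Each loop contains a jump. The part from $z_0$ to $z_m$ inclusive is the *core*.

### Step 2. Delete a loop and rescale the others

Let $u_k\in\mathbb R^{n+1}$ list the duration of the $k$-th loop and, for each variable, its total increase over the flows of that loop. Since $m>n+1$, there is a nontrivial relation $\sum_k\mu_ku_k=0$. After dividing by a coefficient of largest absolute value, we have $\max_k\mu_k=1$. Put $\lambda_k=1-\mu_k$. Then every $\lambda_k\ge0$, some $\lambda_k=0$, and

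$$\sum_k\lambda_ku_k=\sum_ku_k.\tag{1}$$

Forget the exact values in $\rho$, keeping the location and the regions at each position. Delete the loops with $\lambda_k=0$. In each remaining loop, multiply the duration of every flow by $\lambda_k$ and keep its rates. The pieces fit together because all the $z_k$ have the same location and regions.

Call the resulting sequence $\sigma$. It has fewer jumps than $\rho$, and by (1) its core has the same duration as before. Stays make sense in $\sigma$, since they are defined by regions and resets alone. To reach a contradiction, it remains to turn $\sigma$ into a run from $s_0$ to $s_N$.

### Step 3. Restore the values

We must give each variable $x$ a value in the prescribed region at each position of $\sigma$, so that:

* the first and last values are those of $\rho$;
* each flow increases $x$ by its duration times an allowed rate;
* each jump that does not reset $x$ leaves it unchanged.

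All guards, invariants and resets are then respected, by (F1). The durations are now fixed and the rate sets are boxes, so we can treat each variable separately. Fix $x$.

**Case A: $z_0$ and $z_m$ belong to the same stay of $x$ in $\rho$.**

Keep all rates of $x$, and keep its values up to $z_0$ and from $z_m$ on. In the core, $x$ is never reset, and by (1) its total increase is unchanged. So it moves monotonically from its old value at $z_0$ to its old value at $z_m$. It therefore remains in its gap, as required.

**Case B: they do not.**

Let $[a,b]$ and $[a',b']$ be the $x$-spans of $z_0$ and $z_m$. By $(*)$, we have $a\le b\le a'\le b'$. By item 3, $a$ and $a'$ share a window, and so do $b$ and $b'$. Hence all four lie in the window containing the time of $z_0$. In particular, $a$ and $b'$ are finite and

$$b'-a<\tfrac1{2r}.$$

At positions of $\sigma$ where the region of $x$ is a point, its value is forced. A step between two such positions either resets $x$ or keeps it constant, as in $\rho$, and needs no attention. Every other step that does not reset $x$ touches exactly one stay. So we can treat the stays of $\sigma$ independently.

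A stay that avoids the core is an unmodified stay of $\rho$, and we keep its values.

Now let $S$ be a stay of $\sigma$ that meets the core, and let $(\alpha,\beta)$ be its gap. Any part of $S$ outside the core comes from the stay of $z_0$ or the stay of $z_m$ in $\rho$. Since $a$ and $b'$ are finite, $S$ contains neither end of $\sigma$. Moreover, all flows of $S$ take place during $[a,b']$. This holds in $\rho$, and also in $\sigma$ because the core keeps its duration. Thus

$$\text{the flows of }S\text{ last less than }\tfrac1{2r}\text{ in total, both in }\rho\text{ and in }\sigma.\tag{2}$$

In the flows of $S$, lower every fast rate of $x$ to $r$, as (F2) permits. By (2), these flows now increase $x$ by less than $\frac12$ in total. The increments determine the values of $x$ on $S$ up to an additive constant, which we choose as follows.

| $S$ is entered by | $S$ is left by | Choice |
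|---|---|---|
| a reset | a reset | Place the values anywhere inside the gap. |
| a flow | a reset | Start the entering flow at $\alpha$. |
| a reset | a flow | End the leaving flow at $\beta$. |
| a flow | a flow | Start at $\alpha$, and use (F2) to raise one fast rate until the total increase is $\beta-\alpha$. |

An entering or leaving flow has positive duration and positive rate for $x$, and the gap has length at least 1. So in every row, the values on $S$ lie strictly between $\alpha$ and $\beta$.

It remains to show that in the last row, some flow of $S$ does have a fast rate for $x$. Suppose not. Take the steps of $\sigma$ from the one entering $S$ to the one leaving $S$, and look at their originals in $\rho$. The first starts at $x=\alpha$ and the last ends at $x=\beta\ge\alpha+1$. None of them resets $x$, and by (2) they increase $x$ by less than $\frac12$ in total. So they are not consecutive in $\rho$: some loop between them was deleted.

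At the start of the first such loop, $x\in(\alpha,\alpha+\frac12)$. At the end of the last such loop, $x\in(\beta-\frac12,\beta)$. Since $\alpha$ and $\beta$ are integers, these two states differ in item 2. But both are among the $z_k$, which all have the same colour. So a fast rate exists, and Case B is complete.

We have turned $\sigma$ into a run with the same first state, last state and duration as $\rho$, and with fewer jumps. This contradicts the choice of $\rho$. ∎

## 4. Proof of Theorem 1

By Theorem 2, and after merging consecutive flows, it suffices to consider runs with at most $2B+1$ steps. Enumerate the finitely many patterns of such runs from the initial location to the goal. A pattern specifies the locations, which steps are flows, and which edge each jump follows.

For a fixed pattern, take the valuations and flow durations as unknowns. A flow from $v$ to $v'$ of duration $t$ requires $t>0$ and, for each variable $x$ with rate interval $I$,

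$$v'(x)-v(x)\in t\cdot I.$$

This amounts to at most two linear inequalities. The initial condition, invariants, guards, resets, unchanged variables and time bound are linear constraints as well. So the pattern is realisable exactly when a finite system of strict and non-strict rational linear inequalities has a real solution. Fourier–Motzkin elimination decides this. ∎

## 5. Consequences

Theorem 2 also recovers the following results of [2], for the full model of Section 2.

* **Membership in NEXPTIME.** With numbers written in binary, $B$ is singly exponential in the input size. Guess a pattern and test its system by linear programming, in time polynomial in the size of the system. For strict inequalities, introduce a common slack $\varepsilon\le1$ and test whether its maximum is positive.
* **Computability of reachable sets.** Theorem 2 preserves both end states. Leave these free in Section 4 and eliminate the other unknowns. This describes the relation "$s'$ is reachable from $s$ within time $T$" by a computable finite union of systems of linear inequalities.
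* **Monotonic automata.** Variables whose rates are always non-positive can be allowed too, by replacing each such $x$ with $-x$.

The undecidability results of [1] and the lower bound of [2] are separate theorems and are not reproved here.
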